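\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\la}{\lambda}
\newcommand{\tp}{\tilde\phi}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}

\begin{document}
\title{A spin analog of the generalized SXP rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E05, 05E10; Secondary: 17B10, 17B69}
\keywords{plethysm, SXP rule, Murnaghan-Nakayama rule, Schur $Q$-functions, Hall-Littlewood functions, vertex operators}

\begin{abstract}
The product $(p_s\circ P_\alpha)P_\mu$ is expanded for all Schur $P$-functions $P_\alpha,P_\mu$ and all positive integers $s$. This extends the plethystic Murnaghan-Nakayama rule of Cao, Jing and Liu, in which $\alpha$ has one row and $s$ is odd. For odd $s$, each coefficient is a signed power of two times one shifted Littlewood-Richardson coefficient. For even $s$, the expansion is in Hall-Littlewood functions at $t=-1$. In this case we give a product formula when $\alpha$ has one row, and we determine exactly those $\mu$ for which the signs of the coefficients do not depend on $\alpha$.
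\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Schur functions encode the irreducible characters of the symmetric groups, and Schur's $Q$-functions do the same for the spin characters. The latter are indexed by strict partitions and span the subring $\Gamma$ generated by the odd power sums in the ring $\Lambda$ of symmetric functions. We mostly use the normalization $P_\la=2^{-l(\la)}Q_\la$.

The plethysm $p_s\circ f=f(x_1^s,x_2^s,\ldots)$ is well understood in the Schur basis. Littlewood's SXP rule \cite{L} expands $p_s\circ s_\alpha$, and the plethystic Murnaghan-Nakayama rule \cite{DLT} expands $(p_s\circ h_k)s_\mu$; see \cite{JL} for a skew form. Both are contained in Wildon's generalized SXP rule \cite{W} for $(p_s\circ s_\alpha)s_\mu$, whose signs do not depend on $\alpha$ (see also \cite{Al}). In the spin setting the two special cases are known for odd $s$. Mizukawa \cite{M} treated $p_s\circ Q_\alpha$, and Cao, Jing and Liu \cite{CJL} treated $(p_s\circ Q_{(k)})Q_\mu$.

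In this paper we remove both restrictions of \cite{CJL}, on the shape $(k)$ and on the parity of $s$. For even $s$ the product leaves $\Gamma$. However, the Hall-Littlewood functions $P_\la=P_\la(x;-1)$, with $\la$ an arbitrary partition, extend the Schur $P$-functions to a basis of $\Lambda$. So for all $s\geq1$ and all strict $\alpha,\mu$ we may write
\begin{align}\label{e:main}
(p_s\circ P_\alpha)P_\mu=\sum_\la C^\la_{\alpha\mu}P_\la .
\end{align}
A Pfaffian formula for these coefficients is given in Proposition \ref{p:pf}. The main results are as follows, where the quotients $\mu^{(r)}$ are defined in Section 2.

\begin{thm}\label{t:intro}
\begin{enumerate}
\item For odd $s$, every nonzero $C^\la_{\alpha\mu}$ is a shifted Littlewood-Richardson coefficient times an explicit signed power of $2$ that is independent of $\alpha$ (Corollary \ref{c:odd}).
\item For even $s$, the coefficient $C^\la_{(k)\mu}$ is given by an explicit product formula (Theorem \ref{t:even}).
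\item For even $s$, the sign of $C^\la_{\alpha\mu}$ is independent of $\alpha$ for every $\la$ if and only if $\mu^{(r)}=\emptyset$ for all $0<r<s/2$ (Theorem \ref{t:sign}).
\end{enumerate}
\end{thm}

Thus the sign property of the SXP rule holds for every $\mu$ exactly when $s$ is odd or $s=2$, and it holds for every $s$ when $\mu=\emptyset$. For even $s$ the positivity in (3) comes from composition multiplicities of $\mathfrak{gl}_l$-modules. We do not obtain a tableau count for general $\alpha$ in that case.

Our starting point is the vertex operator method of \cite{CJL}. Part (1) is a skew version of Mizukawa's factorization. It reflects the known compatibility of bar removal with the bar quotients of Morris and Yaseen \cite{MY}; see \cite[Thms. 4.5, 4.6]{BG}. Parts (2) and (3) do not seem to have been considered before. The closest results we know concern $s=2$ and $t=1/q$, where $q$ is the order of a finite field. There the coefficients of $P_\tau(x^2;t^2)P_\mu(x;-t)$ in the basis $P_\la(x;-t)$ have known signs, because they arise from Hironaka's Hecke module of Hermitian forms \cite{SV,CO}. This does not cover $t=1$. The use of Kazhdan-Lusztig theory to prove Schur positivity goes back to Haiman \cite{Ha} and Rhoades and Skandera \cite{RS}; see \cite{McN} for a recent inductive argument of this kind.

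Section 2 fixes the notation. In Section 3 we compute the coefficients by vertex operators, factor them over residue classes, and prove the rule for odd $s$. Section 4 treats even $s$. A lemma on $\mathfrak{gl}_l$-modules is proved in the appendix.

\section{Preliminaries about symmetric functions}
Our notation is that of \cite[Ch. I, III]{Mac}. We work over $\mathbb Q$, and we denote the Hall inner product by $\langle\ ,\ \rangle$ and the coproduct by $\Delta$. Put $h(z)=\sum h_nz^n$ and $q(z)=\sum q_nz^n=h(z)/h(-z)$, so that $q_n=Q_{(n)}$. We set $h_n=q_n=0$ unless $n$ is a nonnegative integer. The coefficient of a basis element $X$ in $v$ is written $[X]v$, and $n\in\la$ means that $n$ is a part of $\la$.

Let $\theta:\Lambda\to\Gamma$ be the Hopf algebra map $h_n\mapsto q_n$. Let $V_s$ be the algebra map $h_n\mapsto h_{n/s}$, which is adjoint to $f\mapsto p_s\circ f$. The basis dual to $(P_\la)$ is
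\begin{align}\label{e:dual}
Q'_\la=\prod_{i<j}\frac{1-R_{ij}}{1+R_{ij}}\,h_\la,
\end{align}
where the $R_{ij}$ are raising operators. The image $\theta Q'_\la$ is $Q_\la$ if $\la$ is strict and $0$ otherwise. Hence
\begin{align}\label{e:pair}
\langle P_\alpha,G\rangle=[Q_\alpha]\,\theta G\qquad(G\in\Lambda,\ \alpha\text{ strict}).
\end{align}

The skew functions $Q_{\xi/\zeta}$ are defined by $\Delta Q_\xi=\sum_\zeta Q_{\xi/\zeta}\otimes Q_\zeta$, and we put $S_{\kappa/\nu}=\theta s_{\kappa/\nu}$. They are the generating functions of marked tableaux on shifted and on ordinary skew diagrams respectively. By Stembridge's rule \cite[Thm. 8.3]{St}, $Q_{\xi/\zeta}=\sum_\alpha f^\xi_{\zeta\alpha}Q_\alpha$. Here the shifted Littlewood-Richardson coefficient $f^\xi_{\zeta\alpha}$ counts the marked tableaux of shape $\xi/\zeta$ and content $\alpha$ whose word has the lattice property and has the first occurrence of each letter unmarked. In particular $\langle P_\alpha,s_\tau\rangle=[Q_\alpha]S_\tau\geq0$.

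The Pieri rule \cite[III (8.15)]{Mac} shows that $q_jQ_\zeta$ involves only functions $Q_\xi$ with $\xi_1\geq j$. If $j>\zeta_1$, the only term with $\xi_1=j$ is $Q_{(j,\zeta)}$, with coefficient $1$. Consequently, for $G,G_j\in\Gamma$ and $N$ larger than the degree of $G$,
\begin{align}\label{e:lead}
[Q_{(N,\alpha)}]\Big(q_NG+\sum_{j>N}q_jG_j\Big)=[Q_\alpha]G .
\end{align}

Fix $s\geq1$; all congruences are modulo $s$. For $0\leq r\leq s/2$, the integers congruent to $\pm r$ form the \emph{block} $r$. Let $\la^{[r]}$ consist of the parts of $\la$ in block $r$. Order the blocks as $1,2,\ldots,\lfloor s/2\rfloor,0$, and let $\sgn_s(\la)$ be the sign of the shortest permutation that sorts the parts of $\la$ by blocks. Let $d(\la)$ be the number of parts whose least nonnegative residue exceeds $s/2$.

Let $\la$ be strict and $0<r<s/2$. The \emph{charge} $c_r(\la)$ is the number of parts $\equiv r$ minus the number of parts $\equiv-r$. The \emph{quotient} $\la^{(r)}$ is the partition defined by
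\begin{align*}
\mathcal M_r(\la)&:=\{a\geq0: sa+r\in\la\}\cup\{a<0:-sa-r\notin\la\}\\
&\phantom{:}=\{\la^{(r)}_i-i+c_r(\la):i\geq1\}.
\end{align*}
Finally, $\la^{(0)}$ is obtained by dividing the parts of $\la^{[0]}$ by $s$. For odd $s$ this is the bar quotient of \cite{MY}.

\section{A spin SXP rule}
\subsection{Vertex operator realization}
Define operators $\phi_n$ on $\Gamma$ by
\begin{align*}
\sum_{n\in\mathbb Z}\phi_nz^n=q(z)\exp\Big(-\sum_{m\geq1,\ \mathrm{odd}}\frac{\partial}{\partial p_m}z^{-m}\Big).
\end{align*}
By \cite{J}, they satisfy
\begin{gather}
\phi_m\phi_n+\phi_n\phi_m=2(-1)^n\delta_{m,-n},\qquad \phi_{-n}.1=\delta_{n,0}\quad(n\geq0),\label{e:cl}\\
\phi_{\gamma_1}\cdots\phi_{\gamma_l}.1=\prod_{i<j}\frac{1-R_{ij}}{1+R_{ij}}\,q_\gamma\qquad(\gamma\in\mathbb Z^l).\label{e:raise}
\end{gather}
We write $\phi_\gamma=\phi_{\gamma_1}\cdots\phi_{\gamma_l}$, so that $\phi_\mu.1=Q_\mu$ for strict $\mu$.

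For a partition $\la$ and a strict partition $\mu$, define $\Phi_{\la/\mu}\in\Lambda$ by
\begin{align}\label{e:Phi}
(p_s\circ f)P_\mu=\sum_\la\langle f,\Phi_{\la/\mu}\rangle P_\la\qquad\text{for all }f\in\Lambda .
\end{align}
It is homogeneous of degree $(|\la|-|\mu|)/s$, and $\Phi_{\mu/\mu}=1$. By \eqref{e:pair}, $C^\la_{\alpha\mu}=[Q_\alpha]\theta\Phi_{\la/\mu}$. On $\Lambda\otimes\Gamma$, with the first factor regarded as scalars, consider
\begin{align*}
\tp_n=\sum_{j\geq0}h_j\,\phi_{n-sj},\qquad \tp_\la=\tp_{\la_1}\cdots\tp_{\la_l}.
\end{align*}
The sum is finite on each vector. The next lemma extends \cite[Thm. 3.2]{CJL}.

\begin{lem}\label{l:vo}
For every partition $\la$ we have $\tp_\la.1=\sum_\mu\Phi_{\la/\mu}\otimes Q_\mu$.
\end{lem}
\begin{proof}
The coefficient of $P_\la$ in \eqref{e:Phi} is $\langle(p_s\circ f)\otimes P_\mu,\Delta Q'_\la\rangle$. By \eqref{e:pair}, this gives $\sum_\mu\Phi_{\la/\mu}\otimes Q_\mu=(V_s\otimes\theta)\Delta Q'_\la$. The algebra map $(V_s\otimes\theta)\Delta$ sends $h_n$ to $\sum_jh_j\otimes q_{n-sj}$. Applying it to \eqref{e:dual} and using \eqref{e:raise}, we obtain $\sum_{\nu}h_\nu\otimes\phi_{\la-s\nu}.1$, summed over $\nu\in\mathbb Z_{\geq0}^l$. This is $\tp_\la.1$.
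\end{proof}

\subsection{Pfaffians and factorization}
The following formula has the shape of the Pfaffians in \cite{JP} and \cite{CJL}.

\begin{prop}\label{p:pf}
Let $l=l(\la)$, and write $\mu=(\mu_1,\ldots,\mu_m)$, with a zero appended if necessary so that $l+m$ is even. Then
\begin{align*}
\Phi_{\la/\mu}=\operatorname{Pf}\begin{pmatrix}0&H\\-H^T&B\end{pmatrix},
\end{align*}
where $H$ is the $m\times l$ matrix $(h_{(\la_j-\mu_{m+1-i})/s})$, and $B$ is the antisymmetric $l\times l$ matrix with
\begin{align*}
B_{ij}=h_{\la_i/s}h_{\la_j/s}+2\sum_{n\geq1}(-1)^nh_{(\la_i+n)/s}h_{(\la_j-n)/s}\qquad(i<j).
\end{align*}
\end{prop}
\begin{proof}
Put $\phi_n^*=\frac12(-1)^n\phi_{-n}$ for $n>0$ and $\phi_0^*=\phi_0$. By \eqref{e:cl} and Lemma \ref{l:vo}, $\Phi_{\la/\mu}$ is the coefficient of $1\in\Gamma$ in $\phi^*_{\mu_m}\cdots\phi^*_{\mu_1}\tp_\la.1$. Wick's formula \cite[Appendix]{DJKM} expresses this coefficient as the Pfaffian of the corresponding coefficients for pairs of factors. By \eqref{e:cl}, these are the stated entries.
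\end{proof}

\begin{prop}\label{p:fact}
For every $s\geq1$,
\begin{align*}
\Phi_{\la/\mu}=\sgn_s(\la)\sgn_s(\mu)\prod_{0\leq r\leq s/2}\Phi_{\la^{[r]}/\mu^{[r]}} .
\end{align*}
\end{prop}
\begin{proof}
Operators from different blocks anticommute, so
\begin{align*}
\tp_\la=\sgn_s(\la)\,\tp_{\la^{[1]}}\cdots\tp_{\la^{[\lfloor s/2\rfloor]}}\tp_{\la^{[0]}} .
\end{align*}
Let $r\neq0$. By \eqref{e:cl}, a monomial in the operators of block $r$ is a combination of products $\phi_\kappa$, with $\kappa$ a strict partition in block $r$, and of monomials ending in some $\phi_{-n}$ of block $r$ with $n>0$. The latter kill $1$ and every vector produced from $1$ by the other blocks. So on such vectors $\tp_{\la^{[r]}}$ acts as $\sum_\kappa\Phi_{\la^{[r]}/\kappa}\phi_\kappa$. Sorting the resulting parts into decreasing order contributes $\sgn_s(\mu)$.
\end{proof}

For $0<r<s/2$, let $\Gamma_r$ be the span of the $Q_\kappa$ with all parts in block $r$, and put
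\begin{align}\label{e:psi}
\psi_a=\phi_{sa+r},\qquad\psi_a^*=\tfrac12(-1)^{sa+r}\phi_{-sa-r}\qquad(a\in\mathbb Z).
\end{align}
These are charged free fermions, with $\psi_a.1=0$ for $a<0$ and $\psi_a^*.1=0$ for $a\geq0$. We may therefore identify $\Gamma_r$ with the semi-infinite wedge space \cite[\S14.9]{K}. It has the basis $|\mathcal M\rangle=v_{m_1}\wedge v_{m_2}\wedge\cdots$, where $\mathcal M=\{m_1>m_2>\cdots\}$, and $1=v_{-1}\wedge v_{-2}\wedge\cdots$. The operator $\psi_a$ inserts $v_a$ and $\psi_a^*$ contracts it. Thus $Q_\kappa$ is a nonzero multiple of $|\mathcal M_r(\kappa)\rangle$.

\subsection{The rule for odd $s$}
For odd $s$ and strict $\la$, define
\begin{align*}
\epsilon(\la)=\sgn_s(\la)\prod_{0<r<s/2}\ \prod_{n\in\la,\ n\equiv-r}(-1)^{r+1+\#\{n'\in\la^{[r]}\,:\,n'<n\}} .
\end{align*}

\begin{thm}\label{t:odd}
Let $s$ be odd and let $\la,\mu$ be strict. Then $\theta\Phi_{\la/\mu}=0$ unless $c_r(\la)=c_r(\mu)$ for all $0<r<s/2$, in which case
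\begin{align*}
\theta\Phi_{\la/\mu}=\epsilon(\la)\epsilon(\mu)\,2^{d(\la)-d(\mu)}\,Q_{\la^{(0)}/\mu^{(0)}}\prod_{0<r<s/2}S_{\la^{(r)}/\mu^{(r)}} .
\end{align*}
\end{thm}
\begin{proof}
By Proposition \ref{p:fact} we may assume that $\la$ and $\mu$ lie in a single block $r$.

Let $r=0$. Since $s$ is odd, the operators $\phi_{sn}$ satisfy the same relations \eqref{e:cl} as the $\phi_n$. So we may assume $s=1$, and the claim follows from $(\theta\otimes\theta)\Delta Q'_\la=\Delta Q_\la$.

Let $r>0$, and apply the factors of $\phi_\la$ to $1$ from right to left. A part $sa+r$ inserts $v_a$ in the first position. A part $n=-sa-r$ acts as $2(-1)^n\psi_a^*$. At that moment the number of vectors preceding $v_a$ is $-1-a+k_+-k_-$, where $k_\pm$ counts the parts smaller than $n$ and congruent to $\pm r$. Since $n-1-a$ and $r+1$ have the same parity,
\begin{align}\label{e:norm}
Q_\la=\epsilon(\la)2^{d(\la)}|\mathcal M_r(\la)\rangle .
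\end{align}

Let $g$ be the operator on $\Gamma\otimes\Gamma_r$ induced by the unitriangular map $v_a\mapsto\sum_jq_jv_{a-j}$, with the $q_j$ in the first factor. It fixes $1$. Since $q(z)^{-1}=q(-z)$,
\begin{align*}
g\psi_ag^{-1}=\sum_jq_j\psi_{a-j},\qquad g\psi_a^*g^{-1}=\sum_j(-1)^jq_j\psi^*_{a+j}.
\end{align*}
As $s$ is odd, \eqref{e:psi} now gives $g\phi_ng^{-1}=\sum_jq_j\phi_{n-sj}$ for every $n$ in block $r$. Hence $gQ_\la=\sum_\mu\theta\Phi_{\la/\mu}\otimes Q_\mu$ by Lemma \ref{l:vo}. The operator $g$ preserves the charge. For equal charges, the coefficient of $|\mathcal M_r(\mu)\rangle$ in $g|\mathcal M_r(\la)\rangle$ is the minor
\begin{align*}
\det\big(q_{\la^{(r)}_i-\mu^{(r)}_j-i+j}\big)=S_{\la^{(r)}/\mu^{(r)}} .
\end{align*}
Together with \eqref{e:norm}, this proves the theorem.
\end{proof}

Write $\mu\leq_s\la$ if all charges agree and $\mu^{(r)}\subset\la^{(r)}$ for $0\leq r<s/2$. In this case, place the diagrams $\la^{(r)}/\mu^{(r)}$, $r>0$, successively to the northeast of the shifted diagram $\la^{(0)}/\mu^{(0)}$, so that no two pieces share a row or a column. The result is a shifted skew diagram $\hat\la/\hat\mu$. Marked tableaux on it are filled independently on the pieces, so the product of skew functions in Theorem \ref{t:odd} is $Q_{\hat\la/\hat\mu}$.

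\begin{cor}[Spin SXP rule]\label{c:odd}
For odd $s$ and strict partitions $\alpha,\mu$,
\begin{align*}
(p_s\circ P_\alpha)P_\mu=\sum_\la\epsilon(\la)\epsilon(\mu)\,2^{d(\la)-d(\mu)}f^{\hat\la}_{\hat\mu\alpha}\,P_\la ,
\end{align*}
summed over the strict partitions $\la$ of $|\mu|+s|\alpha|$ with $\mu\leq_s\la$.
\end{cor}
\begin{proof}
The left side lies in $\Gamma$, so only strict $\la$ occur. Take the coefficient of $Q_\alpha$ in Theorem \ref{t:odd}.
\end{proof}

The case $\alpha=(k)$ is the expansion of \cite{CJL}, and the case $\mu=\emptyset$ is that of \cite{M}. Since the signs do not involve $\alpha$, Stembridge's rule also gives a cancellation-free expansion of $(p_s\circ Q_{\xi/\zeta})P_\mu$, with $f^{\hat\la}_{\hat\mu\alpha}$ replaced by $\sum_\alpha2^{l(\alpha)}f^\xi_{\zeta\alpha}f^{\hat\la}_{\hat\mu\alpha}$.

\begin{exmp}
Let $s=3$, $\mu=(1)$ and $\la=(7,2,1)$. Both charges are $1$, and $\mu^{(1)}=\emptyset$, $\la^{(1)}=(2,1)$, $\epsilon(\la)=-1$, $d(\la)=1$. Since $S_{(2,1)}=Q_{(3)}+Q_{(2,1)}$, we get $C^\la_{(3)\mu}=C^\la_{(2,1)\mu}=-2$.
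\end{exmp}

\section{A plethystic Murnaghan-Nakayama rule for even $s$}
In this section $s$ is even. When a block $r$ is fixed, we write $\beta=2(-1)^r$. Partitions with repeated parts now occur in \eqref{e:main}. They are easy to handle, because \eqref{e:cl} shows that
\begin{align}\label{e:square}
\tp_n^{\,2}=(-1)^n\sum_{i+j=2n/s}h_ih_j
\end{align}
is a scalar, which vanishes unless $s\mid2n$. This is a form of the factorization of $Q'_\la$ at roots of unity found in \cite{LLT}.

\subsection{A product formula}
Let $\la,\mu$ be strict partitions in one block $r$. Let $n_1>\cdots>n_m$ be the integers that are parts of exactly one of them. We define a weight $w_r(\la/\mu)$, which is zero unless $\la/\mu$ is admissible in the following sense.

\smallskip
\emph{Case $r\in\{0,s/2\}$.} If $r=0$ and $m$ is odd, append $0$ to the list, count it as a part of $\mu$, and increase $m$ by one. Call $\la/\mu$ \emph{admissible} if $m$ is even and $n_1,n_3,\ldots\in\la$. In that case put
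\begin{align}\label{e:w0}
w_r(\la/\mu)=2^{m/2}\prod_{i:\ n_{2i}\in\la}(-1)^r\frac{4n_{2i}}s .
\end{align}

\emph{Case $0<r<s/2$.} For positive $n\equiv\pm r$, put $e(n)=\pm1$ and $u(n)=e(n)(2\lfloor n/s\rfloor+1)$. Let $e_i=e(n_i)$ if $n_i\in\la$, and $e_i=-e(n_i)$ if $n_i\in\mu$. Call $\la/\mu$ \emph{admissible} if $m$ is even and $e_{2i-1}=-e_{2i}$ for all $i$.

Set $n_0=\infty$ and $n_{m+1}=0$. For $0\leq i\leq m/2$, write $n=n_{2i}$ and $n'=n_{2i+1}$, and let $x_1>\cdots>x_p$ be the common parts of $\la$ and $\mu$ between $n$ and $n'$. When $n\in\la$, put $U=u(n)+2\sum_{j=1}^p(-1)^ju(x_j)$. Define $g_i$ by the table
\begin{align*}
\begin{array}{c|ccc}
&n'\in\la&n'\in\mu&n'=0\\\hline
n\notin\la&2&0&1\\
n\in\la&2\beta e(n)\big(U-(-1)^pu(n')\big)&-2(-1)^pe(n)e(n')&\beta e(n)U
\end{array}
\end{align*}
For admissible $\la/\mu$ put
\begin{align}\label{e:wr}
w_r(\la/\mu)=\prod_{i=0}^{m/2}g_i\ \prod_{i=1}^{m/2}\ \prod_{x}e(x)e_{2i-1},
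\end{align}
where $x$ runs over the common parts with $n_{2i-1}>x>n_{2i}$.

Every partition is uniquely of the form $\xi\cup\nu\cup\nu$ with $\xi$ strict.

\begin{thm}\label{t:even}
For even $s$, $k\geq1$ and strict $\mu$,
\begin{align*}
(p_s\circ q_k)P_\mu=\sum_{\xi,\nu}\sgn_s(\xi)\sgn_s(\mu)\prod_{r=0}^{s/2}w_r(\xi^{[r]}/\mu^{[r]})\prod_{i=1}^{l(\nu)}(-1)^{\nu_i}\frac{8\nu_i}s\ P_{\xi\cup\nu\cup\nu},
\end{align*}
summed over strict partitions $\xi$ and partitions $\nu$ with all parts divisible by $s/2$, such that $|\xi|+2|\nu|=|\mu|+sk$.
\end{thm}
\begin{proof}
Since $q_k=\sum_{\gamma\vdash k}2^{l(\gamma)}m_\gamma$, pairing an element of degree $k$ with $q_k$ amounts to setting $h_j=2$ for all $j\geq1$. We make this substitution throughout the proof. Then \eqref{e:square} becomes $(-1)^n8n/s$ when $s\mid2n$. By Proposition \ref{p:fact}, it remains to show that $\Phi_{\la/\mu}=w_r(\la/\mu)$ for strict $\la,\mu$ in block $r$.

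For $x\geq1$ put $T_\pm(x)=\sum_{j<x,\ j\equiv\pm r}\phi_j$, so that $\tp_n=\phi_n+2T_\pm(n)$ for $n\equiv\pm r$. Let $\la_{<x}$ and $\mu_{<x}$ consist of the parts less than $x$. For an operator $A$, put
\begin{align*}
\omega_x(A)=[Q_{\mu_{<x}}]\,A\,\tp_{\la_{<x}}.1 .
\end{align*}
Then $\Phi_{\la/\mu}=\omega_x(1)$ for large $x$. We lower $x$ one step at a time. Suppose that $A\tp_n$ (if $n\in\la$) or $A$ (if $n\notin\la$) is written as $A_0+\phi_nA_1$, where $A_0$ and $A_1$ involve only $\phi_j$ with $j<n$. These operators cannot create a part $\geq n$, so
\begin{align}\label{e:step}
\omega_{n+1}(A)=\begin{cases}\omega_n(A_1)&\text{if }n\in\mu,\\ \omega_n(A_0)&\text{if }n\notin\mu.\end{cases}
\end{align}

\emph{Case $r\in\{0,s/2\}$.} Here $T_+=T_-=T$. For $n\equiv r$ we have $\phi_n^2=0$, $\phi_nT(n)+T(n)\phi_n=\beta$ and $T(n)^2=(-1)^r(2n/s-1)$. Therefore
\begin{align*}
T(n+1)=T(n)+\phi_n,\qquad T(n+1)\tp_n=(-1)^r4n/s+\phi_nT(n).
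\end{align*}
By \eqref{e:step}, a part of $\la$ alone sends $1\mapsto2T$ and $T\mapsto(-1)^r4n/s$. A part of $\mu$ alone sends $1\mapsto0$ and $T\mapsto1$. All other integers fix both $1$ and $T$. Since $\omega_1(1)=1$ and $\omega_1(T)=\delta_{r,0}$, we obtain \eqref{e:w0}.

\emph{Case $0<r<s/2$.} Let $N_\pm(x)$ count the positive integers less than $x$ and congruent to $\pm r$. By \eqref{e:cl}, $T_\pm(x)^2=0$, and we may define
\begin{align*}
W(x)=T_+(x)T_-(x)-\beta N_-(x)=\beta N_+(x)-T_-(x)T_+(x).
\end{align*}
Let $n\equiv r$, and put $b=\beta u(n)=\beta(2N_+(n)+1)$. The operator $\phi_n$ anticommutes with $T_+(n)$, and its anticommutator with $T_-(n)$ is $\beta$. With the argument $n$ omitted on the right, we get
\begin{gather*}
T_+(n+1)=T_++\phi_n,\qquad T_-(n+1)=T_-,\qquad W(n+1)=W+\phi_nT_-,\\
T_+(n+1)\tp_n=\phi_nT_+,\qquad T_-(n+1)\tp_n=b-2W-\phi_nT_-,\\
W(n+1)\tp_n=bT_++\phi_n(b-W).
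\end{gather*}
For $n\equiv-r$ the same formulas hold with $T_+$ and $T_-$ exchanged, $W$ replaced by $-W$, and $b$ replaced by $-\beta u(n)$. So \eqref{e:step} gives the following transitions, where $e=e(n)$ and $b=\beta u(n)$:
\begin{align*}
\begin{array}{c|cccc}
&1&T_e&T_{-e}&W\\\hline
n\text{ in $\la$ only}&2T_e&0&e(b-2W)&bT_e\\
n\text{ in $\mu$ only}&0&1&0&eT_{-e}\\
n\text{ in both}&1&T_e&-T_{-e}&b-W
\end{array}
\end{align*}
Other integers act trivially. At the end, $\omega_1(1)=1$ and $\omega_1(T_\pm)=\omega_1(W)=0$.

Start with the state $1$. After $n_{2i-1}$ the state is a multiple of $T_{e_{2i-1}}$, and each common part $x$ multiplies it by $e(x)e_{2i-1}$. It is killed unless $n_{2i}$ exists and $e_{2i}=-e_{2i-1}$. In that case $n=n_{2i}$ turns $T_{e_{2i-1}}$ into $1$ if $n\in\mu$, and into $e(n)(\beta u(n)-2W)$ if $n\in\la$. The common parts $x_1,\ldots,x_p$ fix the first state, and change the second into $e(n)(\beta U-2(-1)^pW)$. Passing $n'=n_{2i+1}$ then gives $g_iT_{e_{2i+1}}$, and for $n'=0$ applying $\omega_1$ gives $g_i$. This proves \eqref{e:wr}.
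\end{proof}

\begin{exmp}
The theorem gives
\begin{align*}
(p_2\circ q_1)P_{(1)}&=2P_{(3)}-2P_{(2,1)}-4P_{(1,1,1)},\\
(p_4\circ q_1)P_{(3,1)}&=2P_{(7,1)}-2P_{(5,3)}+2P_{(4,3,1)}+4P_{(3,2,2,1)}.
\end{align*}
\end{exmp}

\subsection{Signs of the coefficients}
Put
\begin{align*}
\epsilon(\la/\mu)=\sgn_s(\la)\sgn_s(\mu)\prod_{r=1}^{s/2}(-1)^{r\lfloor(l(\la^{[r]})-l(\mu^{[r]}))/2\rfloor}.
\end{align*}
We regard $0$ as Schur positive.

\begin{thm}\label{t:sign}
For even $s$ and strict $\mu$, the following are equivalent.
\begin{enumerate}
\item $\mu^{(r)}=\emptyset$ for all $0<r<s/2$.
\item $\epsilon(\la/\mu)\Phi_{\la/\mu}$ is Schur positive for every partition $\la$.
\item $C^\la_{\alpha\mu}C^\la_{\alpha'\mu}\geq0$ for every partition $\la$ and all strict $\alpha,\alpha'$.
\end{enumerate}
\end{thm}

The implication (2)$\Rightarrow$(3) follows from $\langle P_\alpha,s_\tau\rangle\geq0$. For (1)$\Rightarrow$(2) we use highest weight modules over $\mathfrak g=\mathfrak{gl}_l(\mathbb C)$; see \cite{Hu} for the basic facts.

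Write characters in the variables $z_1,\ldots,z_l$, and put $D=\prod_{i<j}(z_i-z_j)$. Inverses of $z_i-z_j$ with $i<j$ are expanded in powers of $z_j/z_i$. For $b\in\mathbb Z^l$, let $M(b)$ and $L(b)$ be the Verma module and the simple module of highest weight $b-(l-1,\ldots,1,0)$. Put $\mathcal L_b=D\ch L(b)$. Then
\begin{align*}
z^b=D\ch M(b)=\sum_{b'}[M(b):L(b')]\,\mathcal L_{b'},
\end{align*}
where $b'$ runs over the rearrangements of $b$ with $b'\leq b$ in the dominance order, and $[M(b):L(b)]=1$. Working on one $\mathfrak S_l$-orbit at a time, we see that every formal series $F=\sum_bF(b)z^b$ has a unique expansion $F=\sum_b(F:b)\mathcal L_b$. Call $F$ \emph{effective} if $(F:b)\geq0$ for all $b$. In particular, monomials are effective.

Call a module \emph{bounded} if it is a sum of finite-dimensional weight spaces whose weights are integral and lie below finitely many weights in the dominance order. Let $\sigma_i$ exchange the $i$th and $(i+1)$th coordinates. We need three facts.
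\begin{itemize}
\item[(F1)] If $a$ is weakly decreasing, then $(F:a)=F(a)$. Indeed, $a$ is the largest element of its orbit.
\item[(F2)] If $b_i\leq b_{i+1}$, then $(F:b)=(\sigma_iF:b)$. Indeed, for $b'_i>b'_{i+1}$ the module $M(b')/M(\sigma_ib')$ is locally finite over the $i$th copy of $\mathfrak{sl}_2$, so $L(b)$ is not one of its composition factors.
\item[(F3)] If $X$ is a bounded $\mathfrak g$-module, then $D\ch X$ is effective \cite[Prop. 9.7]{K}.
\end{itemize}

\begin{lem}\label{l:schur}
If $F$ is homogeneous and effective and $a\in\mathbb Z^l$ is weakly decreasing, then $\sum_bF(b)h_{a-b}$ is Schur positive.
\end{lem}
\begin{proof}
By the Cauchy identity, the sum equals
\begin{align*}
[z^a]\,F\prod_ih(z_i)=\sum_\tau s_\tau\cdot[z^a]\,s_\tau(z)F .
\end{align*}
Apply (F3) to the tensor products of the $L(b)$ with the finite-dimensional module of character $s_\tau(z)$. This shows that $s_\tau(z)F$ is effective, and (F1) completes the proof.
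\end{proof}

For a decomposition $\{1,\ldots,l\}=I\sqcup J$, let $\mathfrak k=\mathfrak{gl}_I\oplus\mathfrak{gl}_J$. Let $D_{I,J}$ be the product of the factors $z_i-z_j$ of $D$ with one index in $I$ and the other in $J$. The following lemma is proved in the appendix.

\begin{lem}\label{l:ind}
For every bounded $\mathfrak k$-module $X$, there is a bounded $\mathfrak g$-module with character $D_{I,J}^{-1}\ch X$.
\end{lem}

\begin{cor}\label{c:eff}
{\rm(a)} If $F(z_I)$ and $G(z_J)$ are effective for $\mathfrak{gl}_I$ and $\mathfrak{gl}_J$, then $F(z_I)G(z_J)$ is effective.

{\rm(b)} For any signs $e_1,\ldots,e_l$, the series $\prod_{i<j}(z_i-z_j)^{e_ie_j}$ is effective.
\end{cor}
\begin{proof}
For (a), apply Lemma \ref{l:ind} and (F3) to $X=L(b)\boxtimes L(b')$ and use linearity. Each orbit receives only finitely many contributions.

For (b), let $I=\{i:e_i=1\}$, so that the series is $D\,D_{I,J}^{-2}$. Apply Lemma \ref{l:ind} to the trivial module, restrict the result to $\mathfrak k$, and apply the lemma again. Now use (F3).
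\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sign}, {\rm(1)$\Rightarrow$(2)}]
By Proposition \ref{p:fact} and the Schur positivity of products, we may assume that $\la$ and $\mu$ lie in one block $r$. Put $a_i=\lfloor\la_i/s\rfloor$. This sequence is weakly decreasing.

\emph{Case $r\in\{0,s/2\}$.} For $l\geq0$ and $b\in\mathbb Z^l$, define
\begin{align*}
F_l(b)=(-1)^{r\lfloor(l-l(\mu))/2\rfloor}\,[Q_\mu]\,\phi_{sb_1+r}\cdots\phi_{sb_l+r}.1 .
\end{align*}
The series $F_l$ is homogeneous, and Lemma \ref{l:vo} gives $\epsilon(\la/\mu)\Phi_{\la/\mu}=\sum_bF_l(b)h_{a-b}$ for $l=l(\la)$. By Lemma \ref{l:schur}, it suffices to show that $F_l$ is effective. We use induction on $l$.

Suppose first that $b$ is strictly decreasing. Then $\phi_{sb_1+r}\cdots\phi_{sb_l+r}.1$ is zero or a single $Q_\kappa$. If it is $Q_\mu$, then $r=0$ or $l=l(\mu)$. So $(F_l:b)=F_l(b)\in\{0,1\}$ by (F1). This includes all $b$ when $l\leq1$.

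Otherwise, choose $i$ with $b_i\leq b_{i+1}$. By \eqref{e:cl},
\begin{align*}
F_l+\sigma_iF_l=2\sum_{j+j'=-2r/s}z_i^jz_{i+1}^{j'}\,F_{l-2}(z_1,\ldots,z_{i-1},z_{i+2},\ldots,z_l).
\end{align*}
The right side is effective by induction and Corollary \ref{c:eff}(a). Hence (F2) gives $2(F_l:b)=(F_l+\sigma_iF_l:b)\geq0$.

\emph{Case $0<r<s/2$.} Put $c=c_r(\mu)$ and $|c\rangle=v_{c-1}\wedge v_{c-2}\wedge\cdots$. By \eqref{e:psi}, $\phi_{sj+r}=\psi_j$ and $\phi_{sj+s-r}=\beta\psi^*_{-j-1}$. Since $\mu^{(r)}=\emptyset$, it follows that $Q_\mu=\beta^{d(\mu)}|c\rangle$.

Let $\psi^+(z)=\sum_j\psi_jz^j$ and $\psi^-(z)=\sum_j\psi^*_{-j-1}z^j$, and put $e_i=e(\la_i)$. By the boson-fermion correspondence \cite[Thm. 14.10]{K}, the coefficient of $|c\rangle$ in $\psi^{e_1}(z_1)\cdots\psi^{e_l}(z_l).1$ is $\prod_{i<j}(z_i-z_j)^{e_ie_j}$ if $\sum e_i=c$, and is zero otherwise. In the first case Lemma \ref{l:vo} gives
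\begin{align}\label{e:blattner}
\Phi_{\la/\mu}=\beta^{d(\la)-d(\mu)}\,[z^a]\prod_{i<j}(z_i-z_j)^{e_ie_j}\prod_ih(z_i),
\end{align}
and $d(\la)-d(\mu)=(l(\la)-l(\mu))/2$. The claim follows from Corollary \ref{c:eff}(b) and Lemma \ref{l:schur}.
\end{proof}

\begin{rem}
The series in \eqref{e:blattner} is the one occurring in Blattner's formula for $U(|I|,|J|)$. The positivity in the second case is therefore closely related to the theorem of Hecht and Schmid \cite{HS}, which is not needed for the proof.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:sign}, {\rm(3)$\Rightarrow$(1)}]
Fix $0<r<s/2$. Call a strict partition $\mu$ in block $r$ \emph{mixed} if, for some $\la$ in block $r$, the $Q$-expansion of $\theta\Phi_{\la/\mu}$ has coefficients of both signs. We show that $\mu$ is mixed whenever $\mu^{(r)}\neq\emptyset$. This suffices by Proposition \ref{p:fact}, since in the other blocks we may take $\la$ equal to $\mu$.

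\emph{Step 1: reduction to $\mu^{(r)}=(1)$.} Define $\bar\mu$ by deleting the largest element $a$ of $\mathcal M_r(\mu)$, or by adjoining the smallest integer $a$ not in it. These operations remove the first row and the first column of $\mu^{(r)}$ respectively. Put $n=sa+r$ in the first case and $n=-sa-r$ in the second. By \eqref{e:psi}, there is a constant $\gamma\neq0$ such that, for all $v\in\Gamma_r$,
\begin{align*}
[Q_\mu]\phi_nv=\gamma\,[Q_{\bar\mu}]v,\qquad[Q_\mu]\phi_{n+sj}v=0\quad(j>0).
\end{align*}
For $\la$ in block $r$ and large $N$, Lemma \ref{l:vo} therefore gives
\begin{align*}
\Phi_{(n+sN,\la)/\mu}=\gamma\,h_N\Phi_{\la/\bar\mu}+\sum_{j>N}h_jG_j
\end{align*}
with some $G_j\in\Lambda$. By \eqref{e:lead}, $C^{(n+sN,\la)}_{(N,\alpha)\mu}=\gamma\,C^\la_{\alpha\bar\mu}$. So $\mu$ is mixed if $\bar\mu$ is. Every nonempty partition can be reduced to $(1)$ by removing first rows and first columns.

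\emph{Step 2: the case $\mu^{(r)}=(1)$.} If the charge is zero, then $\mu=(s-r,r)$. Otherwise
\begin{align*}
\mu=(sm+\rho,\ s(m-2)+\rho,\ s(m-3)+\rho,\ \ldots,\ \rho)
\end{align*}
with $m\geq1$ and $\rho\in\{r,s-r\}$, where $\mu=(s+\rho)$ if $m=1$. In either case put $n=\mu_1$ and $v=Q_{(\mu_2,\mu_3,\ldots)}$, and let
\begin{align*}
\chi_j=\phi_{n+sj},\qquad\chi_j^*=\beta^{-1}\phi_{-n-sj}.
\end{align*}
These are charged free fermions, with $\chi_jv=0$ for $j\leq-2$ and $\chi_j^*v=0$ for $j\geq-1$. Moreover $Q_\mu=\chi_0v$ and $\tp_{(\mu_2,\mu_3,\ldots)}.1=v$.

Take $\la=(s(N+1)-n,\ n+2s,\ \mu_1,\mu_2,\ldots)$ with $N>3$ so large that $\la$ is strict. Then
\begin{align*}
\tp_\la.1=\beta\Big(\sum_jh_{N+1+j}\chi_j^*\Big)(\chi_2+h_1\chi_1+h_2\chi_0+h_3\chi_{-1})(\chi_0+h_1\chi_{-1})v .
\end{align*}
Taking the coefficient of $\chi_0v$, we find
\begin{align*}
\Phi_{\la/\mu}=\beta\big(h_{N+3}+h_1h_{N+2}+(h_3-h_1h_2)h_N\big).
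\end{align*}
Since $q_1q_2=Q_{(2,1)}+2q_3$, this gives
\begin{align*}
\theta\Phi_{\la/\mu}=\beta\big(q_{N+3}+q_1q_{N+2}-q_Nq_3-q_NQ_{(2,1)}\big).
\end{align*}
By the Pieri rule, the coefficient of $Q_{(N+3)}$ is $\beta(1+2-2)=\beta$, and that of $Q_{(N,2,1)}$ is $-\beta$. Hence $\mu$ is mixed.
\end{proof}

\begin{exmp}
For $s=4$, the coefficient of $P_{(15,13,5)}$ is $-2$ in $(p_4\circ P_{(7)})P_{(5)}$ and $+2$ in $(p_4\circ P_{(4,2,1)})P_{(5)}$. The first value also follows from Theorem \ref{t:even}, with $g_0=2$, $U=1$, $g_1=-2$ and $q_7=2P_{(7)}$.
\end{exmp}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{l:ind}]
We use a parabolic form of the standard construction of twisted Verma modules (cf. \cite{FF}). Let $a,a'$ range over $I$ and $b,b'$ over $J$. Let $\mathcal A$ be the Weyl algebra generated by variables $x_{ab}$ and the derivatives $\partial_{ab}$. Denote the matrix units of $\mathfrak g$ by $E_{ij}$ and those of $\mathfrak k$ by $e_{ij}$.

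Regard $U(\mathfrak k)$ as a module over the parabolic subalgebra $\mathfrak k+\sum\mathbb CE_{ba}$, with the $E_{ba}$ acting by zero. The induced $\mathfrak g$-module is $\mathbb C[x_{ab}]\otimes U(\mathfrak k)$, with action
\begin{align*}
E_{ab}&=x_{ab},\qquad E_{aa'}=e_{aa'}+\sum_bx_{ab}\partial_{a'b},\qquad E_{bb'}=e_{bb'}-\sum_ax_{ab'}\partial_{ab},\\
E_{ba}&=\sum_{b'}e_{bb'}\partial_{ab'}-\sum_{a'}e_{a'a}\partial_{a'b}-\sum_{a',b'}x_{a'b'}\partial_{ab'}\partial_{a'b}.
\end{align*}
This space is a faithful module over $\mathcal A\otimes U(\mathfrak k)$, so the formulas define a homomorphism $U(\mathfrak g)\to\mathcal A\otimes U(\mathfrak k)$. Thus $Y\otimes X'$ is a $\mathfrak g$-module for every $\mathcal A$-module $Y$ and every $\mathfrak k$-module $X'$.

Take $Y=\bigotimes Y_{ab}$, where $Y_{ab}=\mathbb C[x_{ab}]$ if $a>b$, and $Y_{ab}=\mathbb C[x_{ab}^{\pm1}]/\mathbb C[x_{ab}]$ if $a<b$. The monomial $x_{ab}^m$ has weight $(z_a/z_b)^m$. So the weights of each $Y_{ab}$ are nonnegative multiples of a negative root, and
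\begin{align*}
\ch Y_{ab}=\frac{z_b}{z_{\min(a,b)}-z_{\max(a,b)}},\qquad\ch Y=D_{I,J}^{-1}\prod_{b\in J}z_b^{|I|}.
\end{align*}
Let $X'$ be the tensor product of $X$ with the one-dimensional $\mathfrak k$-module of character $\prod_{b\in J}z_b^{-|I|}$. Then $Y\otimes X'$ is bounded and has character $D_{I,J}^{-1}\ch X$.
\end{proof}

\end{document}
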